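\documentclass[amsmath,amssymb,preprint,prl]{revtex4}
\begin{document}
\title{Cavity Light Bullets at Any Finesse: Existence and Stability of 3D Localized Structures in an Absorptive Ring Resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a driven ring resonator filled with a resonant saturable absorber sustains stable cavity light bullets for every mirror transmission $0<T<1$. The proof applies to the full round-trip dynamics near the onset of bistability and uses no mean-field approximation. Without chromatic dispersion the bullets can have any length, so the model has no intrinsic minimal length. An arbitrarily weak anomalous dispersion yields bullets of definite length, which are exponentially stable, up to translations, against all small three-dimensional perturbations. They are bounded by a domain wall of almost vanishing surface tension, whose existence and rigidity we also prove.
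\end{abstract}
\maketitle

A coherently driven nonlinear resonator can store bright spots of light, called cavity solitons, on a uniform background \cite{tml,firth,barland}. They are usually described in the mean-field limit (MFL), where the field changes little in one round trip. Brambilla, Columbo and Maggipinto simulated a ring cavity with a saturable absorber outside this limit and found structures that are confined along the cavity axis too \cite{clb}. They named them cavity light bullets (CLBs), observed a lower limit to their length, and left its origin open. Here we prove that stable CLBs exist in that resonator for any mirror transmission, and we show which ingredient can fix their length.

Since the early studies of parametric cavities \cite{chi2}, 3D confinement has been investigated in semiconductor resonators \cite{columbo}, mode-locked lasers \cite{javaloyes} and Kerr cavities \cite{kerr,fleck}. In these works the stability of the bullets rests on numerics or on approximate reductions, mostly within the MFL. Solitons of the full round-trip map have been known for a long time \cite{ikeda}, and in one dimension their spectra at low finesse have recently been computed \cite{xu}.

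Rigorous results concern simpler models. Stable pulses are known for the one-dimensional Lugiato--Lefever equation \cite{bengel}. For the Swift--Hohenberg (SH) equation, which formally describes nascent bistability \cite{tml,mandel}, small radial spots exist in three dimensions \cite{spots}, and stable localized patterns have been established in the plane by computer-assisted proofs \cite{cap}. We know of no published stability proof for a 3D bullet in a driven cavity with finite losses per pass.

In this Letter we give such a proof. The confinement mechanism has been described before. SH domains pass from shrinking to growing at a critical detuning \cite{domains}. Gomila \textit{et al.} predicted, by a multiple-scale expansion, large stable circular droplets near transitions of this kind \cite{gomila}. The balance of tension, pressure and bending on a sphere is familiar from membranes \cite{helfrich}. Our contribution is to establish the required properties of the wall, to deduce stable droplets in two and three dimensions, and to carry them over, with their whole spectrum, to the exact resonator.

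We first introduce the model, locate the onset of bistability and state the result. We then construct a flat wall, bend it into a sphere and return to the cavity. Finally we discuss the addressing and the length of the bullets.

The field envelope obeys
\begin{gather}
\frac1c\frac{\partial F}{\partial t}+\frac{\partial F}{\partial z}
=-\alpha g(F)+\frac{i}{2k_0}\nabla_\perp^2F-\frac{ik''}{2}\frac{\partial^2F}{\partial t^2},
\qquad g(F)=\frac{F}{1+|F|^2},\label{model}\\
F(x,y,0,t)=TY+Re^{-i\delta_0}F(x,y,L,t),\qquad R=1-T.\label{bc}
\end{gather}
Here $\alpha$ is the absorption coefficient, $\delta_0$ the cavity detuning and $Y$ the constant plane-wave input, whose phase is immaterial. For $k''=0$ this is the model of Ref.~\cite{clb} at atomic resonance, the case in which its CLBs were first reported. We also allow anomalous dispersion, $k''<0$.

Measure $z$ in units of $L$ and $x,y$ in units of $\sqrt{L/2k_0}$, and pass to the retarded time $\tau=t-z/c$. If $k''<0$, measure $\tau$ in units of $\sqrt{|k''|L/2}$. Successive round trips are then related by
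\begin{equation}
F_{n+1}=\mathcal T(F_n)=TY+Re^{-i\delta_0}\Phi(F_n),\label{map}
\end{equation}
where $\Phi$ is the flow from $z=0$ to $z=1$ of
\[
\partial_zF=i\nabla^2F-ag(F),\qquad a=\alpha L .
\]
For $k''=0$ the Laplacian acts on $d=2$ coordinates, $\tau$ is only a label, and (\ref{map}) is equivalent to (\ref{model})--(\ref{bc}). For $k''<0$ it acts on the $d=3$ coordinates $(x,y,\tau)$. As is customary, we then take $\tau$ periodic with the round-trip time and define the dynamics by (\ref{map}). Its fixed points are exact solutions of (\ref{model})--(\ref{bc}) with period $L/c$.

A real plane wave satisfies $\rho'=-ag(\rho)$. Write $\rho_1=f(\rho_0,a)$ for its output in terms of its input. Then
\[
f'=\frac{g(\rho_1)}{g(\rho_0)},\qquad
f''=f'\,\frac{g'(\rho_1)-g'(\rho_0)}{g(\rho_0)} .
\]
At $\delta_0=0$, bistability \cite{bonifacio} sets in where $Rf'=1$ and $f''=0$. In terms of $w=1/(1+\rho^2)$ we have $g^2=w(1-w)$ and $g'=2w^2-w$. Both conditions therefore hold for
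\begin{equation}
w_0=\frac{R^2}{2\bigl(1+\sqrt{1-R^2+R^4}\bigr)},\quad w_1=\frac12-w_0,\quad
a_c=\ln\frac{\rho_0}{\rho_1}+\frac{\rho_0^2-\rho_1^2}{2}.\label{cusp}
\end{equation}
From now on $\rho(z)$, $\rho_0$ and $\rho_1$ refer to this point. Since $0<w_0<1/4$, we have $1<\rho_1^2<3<\rho_0^2$. As $g''$ has the sign of $\rho^2-3$,
\[
c_1=R\,\partial_af'=-g'(\rho_1)>0,\qquad
c_3=-\frac R6f'''=\frac{g''(\rho_0)-g''(\rho_1)/R}{6g(\rho_0)}>0 .
\]

Write a perturbation of squared wave number $q$ as $(A+iB)g(\rho(z))/g(\rho_0)$. It obeys
\begin{equation}
A'=qB,\qquad B'=-nB-qA,\qquad n(z)=\frac{2a_c\rho^2}{(1+\rho^2)^2}>0,\label{AB}
\end{equation}
and the mirrors multiply $A+iB$ by $e^{-i\delta_0}$. Let $M(q,\delta_0)$ be the resulting round-trip matrix. Put $e(z,z')=\exp(-\int_{z'}^zn)$ and
\[
\mu_0=e(1,0)<1,\quad j_0=\int_0^1\!e(z,0)dz,\quad j_1=\int_0^1\!e(1,z)dz,\quad
j_2=\int_0^1\!\!\int_0^z\!e(z,z')dz'dz .
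\]
The diagonal entries of $M$ are even in $(q,\delta_0)$ and the others are odd. Iterating (\ref{AB}) gives the leading terms
\begin{equation}
M\simeq\begin{pmatrix}1-j_2q^2-j_1q\delta_0-\delta_0^2/2&\ j_0q+\mu_0\delta_0\\
-j_1q-\delta_0&\mu_0\end{pmatrix}.\label{M}
\end{equation}
Up to fourth-order terms, the critical eigenvalue is $1-K_2q^2-K_1q\delta_0-K_0\delta_0^2$, with the positive coefficients
\[
K_2=j_2+\frac{j_0j_1}{1-\mu_0},\qquad K_1=\frac{j_0+j_1}{1-\mu_0},\qquad
K_0=\frac{1+\mu_0}{2(1-\mu_0)} .
\]

Beyond the MFL one must also exclude instabilities at large $q$, where tilted waves meet other cavity resonances. For every $q_0>0$ we have
\begin{equation}
\sup_{q\ge q_0}\|M(q,\delta_0)\|<1.\label{contr}
\end{equation}
Indeed $(A^2+B^2)'=-2nB^2$, and for $q\neq0$ a nonzero solution cannot have $B\equiv0$. This settles compact ranges of $q$. For large $q$ and unit initial data, the identity $(AB)'=q(B^2-A^2)-nAB$ and an integration by parts give $2\int nB^2=\int n(A^2+B^2)+O(1/q)$, which stays away from zero.

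As a check, for $T\to0$ Eq.~(\ref{cusp}) gives $\rho^2\to3$ and $a_c/2T\to4$, the known mean-field threshold. For $T=0.1$, the value used in \cite{clb}, it gives $a_c\simeq0.85$. For $T=0.9$ it gives $\rho_0^2\simeq398$ and $\rho_1^2\simeq1.01$, so the field is very far from uniform along $z$.

We now choose the parameters. Given $\beta>0$, a real $h$ and a small $\varepsilon>0$, let $b=\sqrt{K_2/c_3}$, $\theta=-\beta K_2/K_1$ and
\begin{equation}
\begin{gathered}
\delta_0=\varepsilon\theta,\qquad a=a_c+\varepsilon^2(K_2+K_0\theta^2)/c_1,\\
TY=\rho_0-Re^{-i\delta_0}f(\rho_0,a)+\varepsilon^3bK_2h .
\end{gathered}\label{par}
\end{equation}
Multiply the $d$ coordinates by $\sqrt\varepsilon$ and call them $X$. For $d=3$ the period in the third coordinate becomes $P=c^{-1}\sqrt{2\varepsilon L/|k''|}$.

Insert $F=\rho_0+\varepsilon b(u+i\varepsilon v)$ in (\ref{map}), with $u(X)$ and $v(X)$ real. By (\ref{M}), the imaginary part of $\mathcal T(F)-F$ starts at order $\varepsilon^2$, where it vanishes if
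\begin{equation}
(1-\mu_0)v=(j_1\nabla^2-\theta)u.\label{slave}
\end{equation}
The real part starts at order $\varepsilon^3$. It contains no quadratic term at that order: $f''=O(\varepsilon^2)$, while the $uv$ term and the first corrections to the $u^2$ term are imaginary. Given (\ref{slave}), it vanishes at order $\varepsilon^3$ if
\begin{equation}
\nabla^4u+\beta\nabla^2u+u^3-u=h.\label{SH}
\end{equation}
We denote the linearization of this SH equation by $\mathcal L=\nabla^4+\beta\nabla^2+3u^2-1$. Our result is the following.

\textit{Fix $0<T<1$ and $d\in\{2,3\}$. For every sufficiently large radius $r_0$ there are $\beta\in(1.01,1.02)$, a small $h$, and constants $\gamma,\varepsilon_0,P_0>0$ with the following property. Let $0<\varepsilon<\varepsilon_0$ and, if $d=3$, let $0<-k''\le2\varepsilon L/(cP_0)^2$. With the parameters (\ref{par}), the map (\ref{map}) has a homogeneous fixed point $F_\infty$ and a localized fixed point
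\begin{equation}
F_*=\rho_0+\varepsilon b\,u(X)+O(\varepsilon^2),\qquad F_*-F_\infty\in H^4 .\label{result}
\end{equation}
Here $u$ solves (\ref{SH}) and passes from nearly $+1$ to nearly $-1$ across the sphere $|X|=r_0$. The linearization at $F_*$ has the multiplier $1$ with algebraic multiplicity $d$, due to translations. The rest of its spectrum lies in $|\mu|<1-\gamma K_2\varepsilon^2$. Every field sufficiently close to $F_*$ in the Sobolev space $H^2$ converges exponentially to a nearby translate of $F_*$, and every field sufficiently close to $F_\infty$ converges exponentially to $F_\infty$.}

The proof begins with a flat wall of zero tension. In this step all functions of $x$ have definite parity, and norms and integrals refer to $x>0$. For $1.01\le\beta\le1.02$ we minimize
\[
J_\beta[u]=\int\Bigl[\tfrac12u''^2-\tfrac\beta2u'^2+\tfrac14(u^2-1)^2\Bigr]dx
\]
over the closed convex set $\mathcal K$ of odd functions with $u-1\in H^2(0,\infty)$ and
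\[
u(x)\ge\underline u(x)=0.94\min(x/1.45,1)\qquad(x\ge0).
\]
The constraint will make $J_\beta$ convex, and we shall show that the minimizer does not touch it. On $\mathcal K$,
\begin{equation}
3u^2-1\ge1.6508-W,\qquad W=2.6508\,(1-x^2/1.45^2)_+ .\label{W}
\end{equation}

Let $\mathcal A=\partial_x^4+1.02\,\partial_x^2+1.65$ and $\|v\|_{\mathcal A}^2=\langle v,\mathcal Av\rangle$. The symbol of $\mathcal A$ gives
\[
\|v\|_{\mathcal A}^2\ge1.389\|v\|^2,\qquad \|v\|_{\mathcal A}^2\ge1.549\|v'\|^2 .
\]
For $y\ge0$ its Green function is
\[
\Gamma(y)=\frac{e^{-\nu_-y}}{4\nu_-\sqrt{1.65}}\Bigl(\cos\nu_+y+\frac{\nu_-}{\nu_+}\sin\nu_+y\Bigr),
\qquad\nu_\pm=\tfrac12\sqrt{2\sqrt{1.65}\pm1.02}.
\]
One has $\Gamma(0)=0.3127\ldots$, $\Gamma>-0.04$ and $|\Gamma''|\le|\Gamma''(0)|<0.402$. On $[0,2.9]$, $\Gamma$ is concave up to $y=1.04\ldots$ and convex afterwards. Its tangent at $y=1.7$ lies above $0.316-0.148y$. Hence $\Gamma(y)\ge\Gamma(0)-0.15y$ on the convex part, and then on the concave part too. For odd $v$, the Cauchy--Schwarz inequality gives
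\begin{equation}
v(x)^2\le[\Gamma(0)-\Gamma(2x)]\,\|v\|_{\mathcal A}^2
\le\min(0.81x^2,\ 0.3x,\ 0.353)\,\|v\|_{\mathcal A}^2 .\label{point}
\end{equation}
Since $\int0.3xW<0.42$, the second variation obeys
\begin{equation}
J_\beta''[u](v,v)\ge0.58\|v\|_{\mathcal A}^2\qquad(u\in\mathcal K,\ v\text{ odd}).\label{convex}
\end{equation}
Thus $J_\beta$ has a unique minimizer $u_\beta\in\mathcal K$, continuous in $\beta$. The minimum $\sigma(\beta)$ is continuous and strictly decreasing.

To locate $u_\beta$ we use an explicit comparison function. With $\Theta=\tanh0.3x$ and $S=1-\Theta^2$, take
\[
U=\Theta\,(1+0.1S+2.64S^2-1.24S^3+0.47S^4).
\]
Then $U'=0.3S\pi_1(S)$ and $U''=0.09\,\Theta S\pi_2(S)$, where
\begin{align*}
\pi_1&=0.8-10.26S+20.64S^2-12.44S^3+4.23S^4,\\
\pi_2&=-1.6+41.04S-123.84S^2+99.52S^3-42.3S^4 .
\end{align*}
The residual $Z_\beta=U''''+\beta U''+U^3-U$ equals $\Theta\sum_{j=1}^{13}z_jS^j$ at $\beta=1.02$, with the exact coefficients
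\begin{align*}
(z_j)=(&-0.99872,\ 14.251776,\ -66.297976,\ 140.219928,\ -149.65614,\\
&91.040364,\ -56.725236,\ 50.5359,\ -33.389854,\ 14.98945,\\
&-4.739292,\ 0.925571,\ -0.103823).
\end{align*}
All the integrals we need are finite sums of $\int S^jdx=\frac{10}3(2j-2)!!/(2j-1)!!$. To within $2\times10^{-5}$ they are
\begin{equation}
\begin{gathered}
\|U'\|^2=0.76284,\qquad\|U''\|^2=0.38474,\qquad\|U'''\|^2=0.43594,\\
\|U^2-1\|^2=0.78288,\quad\|Z_{1.02}\|^2=0.00179,\quad\langle Z_{1.02},U''\rangle=0.00222 .
\end{gathered}\label{numbers}
\end{equation}
In particular $\|Z_\beta\|\le0.043$ throughout $1.01\le\beta\le1.02$.

The function $U$ is concave on $[0,1.45]$, because there $S>0.8$ and $\pi_2<0$. Also $U(1)>0.78$ and $U(1.45)>0.99$. The polynomial $\pi_1$ is convex, with $\pi_1(0.09)>0>\pi_1(0.1)$ and $\pi_1(1)>0$. So $U$ has a single local minimum on $x>0$, and it lies at $S<0.1$. There $U^2-1\ge-0.8S+4.36S^2>-0.037$, so that $U>0.98$. It follows that
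\begin{equation}
U-\underline u\ge0.13x\quad(0\le x\le1),\qquad U-\underline u\ge0.04\quad(x\ge1).\label{room}
\end{equation}

Put $v=u_\beta-U$. Minimality gives $J_\beta'[u_\beta]v\le0$, so (\ref{convex}) implies $0.58\|v\|_{\mathcal A}^2\le\|Z_\beta\|\,\|v\|$. Therefore
\begin{equation}
\|v\|_{\mathcal A}\le0.063,\qquad\|v'\|\le0.051,\qquad|v(x)|\le\min(0.057x,\ 0.038).\label{error}
\end{equation}
By (\ref{point}), (\ref{room}) and (\ref{error}), $u_\beta$ is an interior point of $\mathcal K$. It thus solves (\ref{SH}) on the line with $h=0$, and it tends exponentially to the hyperbolic states $\pm1$. Moreover (\ref{convex}) and (\ref{numbers}) give
\[
J_\beta[U]-0.0012\le\sigma(\beta)\le J_\beta[U],\qquad
J_{1.01}[U]>0.0028,\qquad J_{1.02}[U]<-0.0009 .
\]
Hence $\sigma$ changes sign at a unique $\beta_*\in(1.01,1.02)$. Integrating the first integral
\[
u'u'''-\tfrac12u''^2+\tfrac\beta2u'^2+\tfrac14(u^2-1)^2=0,
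\]
we also find
\begin{equation}
\sigma(\beta)=2\langle p,Dp\rangle,\qquad p=u_\beta',\qquad D=-\partial_x^2-\beta/2 .\label{tension}
\end{equation}

We next show that the tensionless wall resists bending. Set $\beta=\beta_*$ and $u=u_{\beta_*}$. For perturbations of squared wave number $s$ along the wall, the quadratic form of $\mathcal L$ is
\[
Q_s[\phi]=\|(D+s)\phi\|^2+\int\bigl(3u^2-1-\tfrac14\beta^2\bigr)\phi^2 .
\]
\textit{For all $s\ge0$ and all $\phi$,
\begin{equation}
Q_s[\phi]\ge\frac{\min(s,\beta/2)^2}{100}\|\phi\|^2,\qquad\text{and}\qquad
Q_s[\phi]\ge\tfrac12\|\phi\|^2\ \text{ if }\phi(0)=0.\label{rigid}
\end{equation}}
Even and odd functions decouple. Since $Q_s$ increases with $s$ for $s\ge\beta/2$, we may assume $s\le\beta/2$. For odd $\phi$ both bounds follow from (\ref{convex}), because $Q_s[\phi]\ge Q_0[\phi]-\frac14\beta^2\|\phi\|^2\ge0.54\|\phi\|^2$.

For even $\phi$ write $\phi=\kappa p+\chi$ with $\chi(0)=\chi'(0)=0$, which is possible since $p(0)>0$. We have $D+s=-\partial_x^2-k^2$ with $k^2=\beta/2-s\ge0$. Variation of constants and $|\sin kx|\le kx$ give $\chi(x)^2\le\frac13x^3\|(D+s)\chi\|^2$. As $\int x^3W<1$, Eq.~(\ref{W}) yields
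\begin{equation}
Q_s[\chi]\ge\tfrac23\|(D+s)\chi\|^2+1.39\|\chi\|^2 .\label{chi}
\end{equation}
This proves the second bound. Since $p$ is a zero mode of $Q_0$ and $\langle p,Dp\rangle=0$,
\begin{equation}
Q_s[\phi]=\kappa^2s^2\|p\|^2+2\kappa s\langle(2D+s)p,\chi\rangle+Q_s[\chi].\label{split}
\end{equation}
To estimate the cross term, write $(2D+s)p=f_0+(D+s)f_1$ with
\[
f_0=\tfrac13(5D+2s)U'-sv',\qquad f_1=\tfrac13U'+2v' .
\]
From (\ref{numbers}), $\|DU'\|^2<0.242$ and $\langle U',DU'\rangle<0$. Together with (\ref{error}) this gives $\|f_0\|<0.9$ and $\|p\|^2<0.855$. Expanding the square gives
\[
\tfrac32\|f_1\|^2=\|p\|^2-\tfrac56\|U'\|^2+5\|v'\|^2 .
\]
By (\ref{chi}) and the Cauchy--Schwarz inequality,
\[
\langle(2D+s)p,\chi\rangle^2\le\Bigl(\frac{\|f_0\|^2}{1.39}+\frac32\|f_1\|^2\Bigr)Q_s[\chi]
\le(\|p\|^2-0.039)Q_s[\chi]\le0.98^2\|p\|^2Q_s[\chi].
\]
Equation (\ref{split}) now gives $Q_s[\phi]\ge0.02(\kappa^2s^2\|p\|^2+Q_s[\chi])\ge s^2\|\phi\|^2/100$, and (\ref{rigid}) is proved.

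We now bend the wall into a sphere. \textit{For every large $r_0$ there are $\beta$ near $\beta_*$, $h$ near $0$, and a radial solution of (\ref{SH}) with its wall at $r=r_0$, such that
\begin{equation}
\ker\mathcal L=\mathrm{span}\{\partial_1u,\dots,\partial_du\},\qquad
\mathrm{spec}\,\mathcal L\subset\{0\}\cup[2\gamma,\infty)\label{gap}
\end{equation}
for some $0<\gamma\le1/4$.}

Put $\eta=1/r_0$ and $x=r_0-r$. To avoid the singularity at the origin, choose a smooth positive $m(y)$ equal to $1-y$ for $|y|\le1/2$ and locally constant for $|y|\ge1$. We first solve (\ref{SH}) on the whole line, with the Laplacian replaced by $\nabla_\eta^2=m^{1-d}\partial_xm^{d-1}\partial_x$, where $m=m(\eta x)$. This is the true radial Laplacian for $|x|\le r_0/2$.

Let $u_\pm(h)$ be the roots of $u^3-u=h$ near $\pm1$, and seek
\[
u=\tfrac12(u_++u_-)+\tfrac12(u_+-u_-)u_{\beta_*}+\tilde u,\qquad\tilde u\in H^4(\mathbb R),\quad\tilde u\perp p .
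\]
At $\eta=h=0$ and $\beta=\beta_*$, the derivative of the equation with respect to $\tilde u$ is an isomorphism onto $p^\perp$, by (\ref{rigid}). Its derivative with respect to $h$ has scalar product $-2$ with $p$ on the whole line. The implicit function theorem gives $\tilde u$ and $h$, continuous in $(\eta,\beta)$. At $\eta=0$ the solution is $u_\beta$, by uniqueness.

Spherical harmonics of order $\ell$ correspond to the value $s_\ell=\eta^2\ell(\ell+d-2)$ in the family
\[
\mathcal L_s=(\nabla_\eta^2-s/m^2+\beta/2)^2+3u^2-1-\beta^2/4 .
\]
For $s$ in a small complex disc, independent of $(\eta,\beta)$, this operator has exactly one eigenvalue $\lambda(s)$ with $|\lambda|<1/8$, and $\lambda$ is analytic in $s$. The inverses involved remain bounded under conjugation by $\cosh\nu x$ for small $\nu$. Hence $\tilde u$ and the eigenfunction decay exponentially, uniformly in the parameters.

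The resolvents are uniformly bounded on $|\lambda|=1/8$ and strongly continuous in $(\eta,\beta)$, including at $\eta=0$. So $\lambda(s)$ is continuous in these parameters, and by Cauchy's formula so are its $s$ derivatives. At $\eta=0$, Eq.~(\ref{tension}) shows that $\lambda'(0)$ has the sign of $\sigma(\beta)$. At $(\eta,\beta)=(0,\beta_*)$, Eq.~(\ref{rigid}) gives $\lambda''(0)\ge1/50$. Thus $\lambda''\ge1/100$ on a fixed interval $[0,\bar s]$ for all nearby $(\eta,\beta)$.

Since $\sigma$ changes sign, the intermediate value theorem provides $\beta(\eta)\to\beta_*$ such that $\lambda'(s_1)=0$. With this choice the minimum of $\lambda$ falls on the translation mode. The function $u'$ solves $\mathcal L_{s_1}u'=0$ for $|x|<r_0/2$, so $\lambda(s_1)$ is exponentially small in $r_0$. As $|s_\ell-s_1|\ge\eta^2$ for $\ell\ne1$, convexity gives
\begin{equation}
\lambda(s_\ell)\ge\eta^4/300\qquad(\ell\ne1,\ s_\ell\le\bar s)\label{modes}
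\end{equation}
for small $\eta$. This covers the breathing mode $\ell=0$ as well as the changes of shape.

Next cut off the tails, so that $u=u_\pm$ for $\pm x\ge r_0/3$, and regard $u$ as a radial function on $\mathbb R^d$. It solves (\ref{SH}) up to an exponentially small error. To exclude further small eigenvalues, take a partition of unity $\zeta_1^2+\zeta_2^2=1$ on the scale $\eta^{-1/2}$, with $\zeta_1=1$ for $|x|\le\eta^{-1/2}$ and $\zeta_1=0$ for $|x|\ge2\eta^{-1/2}$. Localization changes the form of $\mathcal L$ by $O(\eta^{1/2})\|\phi\|_{H^2}^2$. On the support of $\zeta_2$ we have $3u^2-1-\beta^2/4>1$. On the support of $\zeta_1$, replacing $s_\ell/m^2$ by $s_\ell$ makes a relative error $O(\eta^{1/2})$. Hence, for $\phi$ of order $\ell$ and uniformly in $\ell$,
\[
\langle\phi,\mathcal L\phi\rangle\ge(1-o(1))\Bigl(Q_{s_\ell}[r^{(d-1)/2}\zeta_1\phi]+\|\zeta_2\phi\|^2\Bigr)-o(1)\|\phi\|^2,
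\]
with $Q_s$ now integrated over the whole line.

By (\ref{rigid}), the sectors with $s_\ell>\bar s$ are uniformly positive, and in each of the others the radial operator has at most one eigenvalue below $1/4$. The truncated eigenfunction of $\mathcal L_{s_\ell}$ shows that this eigenvalue is exponentially close to $\lambda(s_\ell)$. In particular the inverse of $\mathcal L$ on radial functions is $O(\eta^{-4})$. A contraction argument then gives an exact radial solution at an exponentially small $H^4$ distance. The eigenvalues move by exponentially small amounts, so those in (\ref{modes}) stay positive. The one with $\ell=1$ is zero by translation invariance. This proves (\ref{gap}).

For $d=3$ we also need the periodic version. Fix $r_0$, cut off $u-u_-$ at distance $P/3$, and place it on $\mathbb R^2\times(\mathbb R/P\mathbb Z)$. For large $P$, a partition of unity on the scale $P$ shows that only three eigenvalues lie below half the gap. They tend to zero, and each eigenfunction is odd in one coordinate. A contraction among functions even in every coordinate restores an exact solution, for which the three eigenvalues vanish by translation invariance. After reducing $\gamma$, Eq.~(\ref{gap}) and the Sobolev bounds on $u-u_-$ hold uniformly for $P\ge P_0$. All the estimates below share this uniformity.

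It remains to return to the resonator. Call a function regular if it is a constant plus an element of every $H^k$. On regular data $\mathcal T$ has a Taylor expansion in $\varepsilon$ to any order, since the $\varepsilon$ derivatives of the flow solve linear Schr\"odinger equations with regular sources. The leading fixed-point equations are (\ref{slave}) and (\ref{SH}). Each further order requires only the inversion of $1-\mu_0$ and of $\mathcal L$ on regular functions even in every coordinate, which (\ref{gap}) permits. On constants, the implicit function theorem gives an exact fixed point $F_\infty$ with the same expansion. We thus obtain an even regular field $F_a$, tending to $F_\infty$, with
\begin{equation}
\|\mathcal T(F_a)-F_a\|_{H^4}=O(\varepsilon^5).\label{defect}
\end{equation}

Let $\mathcal M$ be the linearization at $F_a$, acting on real and imaginary parts in $H^k$, with $k=2$ or $4$. It differs from $M$ by $O(\varepsilon)$, whereas the expected gap is only $O(\varepsilon^2)$. We therefore use a weight. With $\xi$ the Fourier variable of $X$, put
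\[
q=\varepsilon|\xi|^2,\qquad\omega(\xi)=\varepsilon+\min(q,1),\qquad
\Omega=\mathrm{diag}(\omega,1),\qquad\Pi=\mathrm{diag}(1,0).
\]
Call an operator $E$ negligible if $\|\Omega^{-1}E\Omega^{-1}\|=O(\varepsilon)$. This holds if its $11$ entry is $O(\varepsilon^3)$, its off-diagonal entries are $O(\varepsilon^2)$ and its $22$ entry is $O(\varepsilon)$. Rotation by $\delta_0$ preserves the class. We claim that
\begin{equation}
\mathcal M=\mathcal M_\infty-K_2\varepsilon^2V\Pi+E,\qquad V=3(u^2-u_-^2),\label{dec}
\end{equation}
with $E$ negligible and
\[
\mathcal M_\infty=M(q,\delta_0)+\varepsilon^2\bigl[K_0\theta^2+K_2(1-3u_-^2)\bigr]\Pi .
\]

To see this, expand the linearized propagator in a Dyson series about the plane wave (\ref{cusp}). The perturbation is multiplication by $\varepsilon B_1+\varepsilon^2B_2+O(\varepsilon^3)$, where the matrices $B_j(z,X)$ are regular and $B_1$ is diagonal. Terms of order $\varepsilon^3$ are negligible. In the terms of orders $\varepsilon$ and $\varepsilon^2$ we replace the propagators of (\ref{AB}) by their values at $q=0$. By parity and boundedness, this changes their diagonal entries by $O(\omega^2)$ and the others by $O(\omega)$.

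Write $\omega'=\omega(\xi')$. In the term of order $\varepsilon$, the Fourier kernel of the error is bounded by $C\varepsilon|\hat B_1(\xi-\xi')|$ times $\omega^2+\omega'^2$ in the $11$ entry, times $\omega+\omega'$ off the diagonal, and times $1$ in the $22$ entry. Since
\[
\omega/\omega'\le C(1+|\xi-\xi'|^2),
\]
Young's inequality shows that this error is negligible. In the terms of order $\varepsilon^2$ the error carries at least one factor $\omega$ at one of the wave vectors involved, and the same argument applies.

What is left is pointwise propagation without diffraction. Its corrections are $O(\varepsilon^2)$ off the diagonal and $O(\varepsilon)$ in the $22$ entry, hence negligible. The real part of the field follows the plane-wave equation up to $O(\varepsilon^3)$, so the correction to the $11$ entry is
\[
Rf'(\mathrm{Re}F_a,a)-1+O(\varepsilon^3)=\varepsilon^2\bigl[K_0\theta^2+K_2(1-3u^2)\bigr]+O(\varepsilon^3).
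\]
This proves (\ref{dec}).

Now let $|\mu|\ge1-\gamma K_2\varepsilon^2$, and put $\Lambda=(\mu-1)/(K_2\varepsilon^2)$ and $G=(\mu-\mathcal M_\infty)^{-1}$. Fix a small $q_0$. For $q\ge q_0$, $G$ is bounded by (\ref{contr}). For $q\le q_0$, one eigenvalue of $\mathcal M_\infty$ is close to $\mu_0$. The other is real and equals
\[
\mu_1=1-K_2\varepsilon^2l(\xi)+O(\omega^3),\qquad l=|\xi|^4-\beta|\xi|^2+3u_-^2-1>1 .
\]
Its projector is $\Pi+O(\omega)$, with $22$ entry $O(\omega^2)$. In this range $\varepsilon^2l$ is comparable to $\omega^2$, so $|\mu-\mu_1|\ge(\omega^2+|\mu-1|)/C$. Consequently
\begin{equation}
\begin{gathered}
\|\Omega G\Omega\|\le C,\qquad\|\varepsilon^2G\|\le C\bigl[(1+|\Lambda|)^{-1}+\varepsilon^2\bigr],\\
K_2\varepsilon^2G=(\Lambda+l)^{-1}\Pi+O(\varepsilon)\quad\text{for bounded }\Lambda .
\end{gathered}\label{G}
\end{equation}

Including the potential in (\ref{dec}) changes $G$ into
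\[
G_V=G-K_2\varepsilon^2G\Pi V\,(1+K_2\varepsilon^2\Pi G\Pi V)^{-1}\Pi G .
\]
For large $|\Lambda|$ the inverse in the middle exists by (\ref{G}). For bounded $\Lambda$ we have $\mathrm{Re}\,\Lambda\ge-\gamma-O(\varepsilon^2)$, and the operator to be inverted is $(\Lambda+l)^{-1}(\Lambda+\mathcal L)+O(\varepsilon)$. By (\ref{gap}) its inverse is uniformly bounded if $|\Lambda|\ge\gamma/2$. On functions even in every coordinate the same holds at $\Lambda=0$. In both cases $\Omega G_V\Omega$ is bounded, because $\|\varepsilon\Omega^{-1}\|\le1$. A Neumann series then absorbs $E$. So $\mu-\mathcal M$ is invertible in these cases, and for bounded $\Lambda$
\begin{equation}
K_2\varepsilon^2(\mu-\mathcal M)^{-1}=(\Lambda+\mathcal L)^{-1}\Pi+O(\varepsilon).\label{res}
\end{equation}

In particular $\|(1-\mathcal M)^{-1}\|=O(\varepsilon^{-2})$ on even functions. The second derivative of $\mathcal T$ is bounded uniformly in $\varepsilon$, because free propagation is unitary and $H^k$ is an algebra. With (\ref{defect}), the contraction principle gives an exact fixed point $F_*=F_a+O(\varepsilon^3)$, which is (\ref{result}).

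The linearization at $F_*$ differs from $\mathcal M$ by a negligible operator, so the same bounds apply to it. Integrating (\ref{res}) around $|\Lambda|=\gamma/2$ shows that the enclosed spectral projector has rank $d$. The $d$ independent translation modes $\partial_jF_*$ have multiplier $1$ and exhaust this rank. There is no other spectrum in $|\mu|\ge1-\gamma K_2\varepsilon^2$. Setting $V=0$ shows that $F_\infty$ has no spectrum there at all.

Finally, the translates of $F_*$ form a $C^2$ manifold of fixed points in $F_\infty+H^2$. Write a nearby field as $F_*(\cdot-X_n)+v_n$, with $v_n$ in the stable subspace at that translate. In a norm adapted to the linearization, which is Lipschitz in $X_n$, one round trip gives
\[
\|v_{n+1}\|\le(1-\gamma K_2\varepsilon^2)\|v_n\|+C_\varepsilon\|v_n\|^2,\qquad
|X_{n+1}-X_n|\le C_\varepsilon\|v_n\|^2 .
\]
For small $v_0$, therefore, $v_n$ decays exponentially and $X_n$ converges. The same argument without $X_n$ applies to $F_\infty$, and the proof is complete.

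The bullets are not restricted to the curve (\ref{par}). Since $1-\mathcal M$ is invertible on even functions and the neutral multipliers are fixed by symmetry, they persist and remain stable under small changes of $Y$, $\delta_0$, $\alpha$, $T$ and the atomic detuning. They can also be addressed. Adding $(F_*-F_\infty)/T$ to the input for one round trip writes a bullet, and the opposite pulse erases it. By stability, any pulses close enough to these do the same.

We can now answer the question of the length. For $k''=0$ the slices of constant $\tau$ evolve independently under (\ref{map}). Take any union $I$ of intervals in $[0,L/c)$. The field equal to $F_*(x,y)$ for $\tau\in I$ and to $F_\infty$ elsewhere is an exact circulating solution of (\ref{model})--(\ref{bc}), with its jumps carried along characteristics. It is stable against perturbations that are small in $H^2(\mathbb R^2)$ uniformly in $\tau$, up to a small transverse shift of each slice. If its edges are smoothed over short intervals, the solution outside those intervals is unchanged for all time.

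So the model of Ref.~\cite{clb} has stable CLBs of every length up to $L$, and arbitrary trains of them, for every $T$. The independence of the slices holds at all parameter values: any part of a bullet can be replaced by the background to give a shorter solution. The limiting length seen in the simulations is therefore not an intrinsic scale of those equations, and may reflect the initial data or the discretization.

For $k''<0$ the slices are coupled, and our bullet is an isolated attractor up to translations. To leading order in $r_0$, its diameter is $r_0\sqrt{2L/(k_0\varepsilon)}$ and its length is $c\sqrt{k_0|k''|}$ times its diameter. Small changes of either quantity relax exponentially.

The bullets constructed here are broad, have low contrast and require a small negative cavity detuning. Our thresholds for $r_0$ and $\varepsilon$ are not explicit, so the proof does not certify the particular parameters simulated in \cite{clb}. Stability at high contrast, the interaction of several bullets side by side and the effect of a finite atomic response time are not covered by this analysis.

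\end{document}
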